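# Neutron-Star Cores of Unbounded Mass in Fermion-Boson Stars of $R$-squared Gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** In $f(R)=R+aR^2$ gravity, numerical fermion-boson stars reach maximum masses up to 14% above those of general relativity, and the gain levels off as $a$ grows. We prove that the nuclear core has no such ceiling once the size of the bosonic halo is allowed to vary. A wide halo weakens gravity at its center. For large $a$, any neutron star can be placed there with its radius and locally measured gravitational mass multiplied by a factor $\Gamma>1$, and its baryonic mass by $\Gamma^3$. The factor is independent of the nuclear equation of state. A quartic self-interaction yields a baryonic gain of more than 13% on top of the large-$a$ neutron-star value. For potentials with a smaller growth exponent, $\Gamma$ is unbounded, and an asymptotically cubic potential supports a baryonic mass growing at least as $a^{1/26}$. With several quartic fields, arbitrarily massive cores can be radially stable. A strict gain survives at any bosonic mass fraction. In general relativity, the mass of the dense core is bounded whatever the halo. Our configurations are static, and the bosons are treated in the strong self-interaction approximation.

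## I. INTRODUCTION

How much cold nuclear matter can be held in equilibrium depends on the law of gravity as well as on the equation of state (EOS). The maximum mass of a neutron star (NS) is therefore a standard point of comparison between general relativity (GR) and its extensions. The $R$-squared model [1] adds a scalar force of range $\sqrt{6a}$. For realistic EOS and large $a$, it raises the maximum mass of static [2] and rotating [3] NSs by an amount that approaches a finite limit as $a\to\infty$ [2,4].

Fermion-boson stars [5] also contain a bosonic field, which interacts with the baryons only gravitationally. Static stars with a dark component were studied in $R$-squared gravity in [6]. Fakhry *et al.* [7] recently computed static and rotating models for the AkmalPR EOS and a fixed quartic potential. For bosonic fractions up to 10%, going from GR to $a=10^4$ raises their static maximum mass from $2.44$ to $2.62\,M_\odot$, and their Keplerian maximum from $2.89$ to $3.29\,M_\odot$. They too find saturation at large $a$. Subsequent numerical work treats static mixed stars in the Damour–Esposito-Farèse theory [8]. Within GR, NSs embedded in much larger dark halos were computed in [9].

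Two ideas that we use are old. Stellar masses scale with the ambient value of a Brans–Dicke field [10,11]. Torres, Liddle and Schunck [11] also noted that gravity is weaker inside a boson star, and asked whether this could affect its surroundings. A scalar field generated by the NS itself is likewise known to raise the maximum mass [12,13]. We know of no earlier result showing that a halo can remove the limit on the core altogether.

In this work we show that it can. The halo sets the effective gravitational constant felt by the core, while being too dilute to compress it. The saturation found in [7] concerns fixed bosonic parameters, and it disappears when the halo grows together with the range of the scalar force.

Section II specifies the theory and the matter. Section III develops the tools for constructing equilibria, and Sec. IV defines their global quantities. The results are stated and proved in Sec. V, and Sec. VI discusses their scope. Two appendices treat radial stability and the growth rate. We set $G=c=1$. In estimates, $C$ and $c$ denote positive constants that may change from line to line.

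## II. FORMALISM

### A. $R$-squared gravity

Write the physical (Jordan) metric as $g=e^{2u}g^*$, where $e^{-2u}=1+2aR$. The Einstein-frame action is

$$
\frac1{16\pi}\int d^4x\sqrt{-g^*}\,\left[R^*-6(\nabla u)^2-V(u)\right]+S_{\rm matter}[e^{2u}g^*],
\qquad V=\frac{(1-e^{2u})^2}{4a}. \tag{1}
$$

In the notation of [7], $u=\ln A=-\varphi/\sqrt3$. We write $a=\infty$ for the theory with $V=0$, which is Brans–Dicke gravity with $\omega_{\rm BD}=0$.

### B. Matter content

Each component $i$ is a barotropic fluid. Its Jordan-frame rest-mass density, energy density and pressure are $n_i$, $\rho_i$ and $p_i$. We put

$$
W_i=\rho_i+p_i,\qquad h_i=\frac{W_i}{n_i}=\frac{d\rho_i}{dn_i},\qquad q_i^2=\frac{d\rho_i}{d\ln h_i}.
$$

The fluid is absent where its enthalpy $h_i$ is at most 1. Quantities without an index are sums over components.

We assume that $\rho_i(h_i)$ is continuous. We also assume that $q_i$ is piecewise continuous, positive for $h_i>1$, and bounded on bounded sets. This admits every piecewise polytrope whose outermost adiabatic index lies in $(1,2]$. The nuclear EOS is otherwise arbitrary.

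For a complex field $\Phi$ of mass $\mu_b$ and self-coupling $\lambda$, define $\ell=\sqrt\lambda/\mu_b^2$ and $X=\lambda|\Phi|^2/\mu_b^2$. We consider the potentials

$$
V_{\rm s}=\frac{U(X)}{\ell^{2}},\qquad
U=\frac{k-1}{k}\left[\left(1+\frac{X}{k-1}\right)^k-1\right],\qquad 1<k\le2. \tag{2}
$$

The case $k=2$ is the potential $\mu_b^2|\Phi|^2+\frac12\lambda|\Phi|^4$ of [7]. The others agree with it through quartic order and grow as $|\Phi|^{2k}$.

As in [7], we adopt the strong self-interaction approximation [14], which drops gradients of $|\Phi|$. A static field of frequency $w$ is then a fluid with

$$
h_b^2=\frac{w^2}{\mu_b^2|g_{tt}|}=U'(X),\qquad
\rho_b=\frac{XU'+U}{2\ell^2},\qquad p_b=\frac{XU'-U}{2\ell^2}. \tag{3}
$$

It satisfies our assumptions. Near its surface $\rho_b\simeq2\ell^{-2}\ln h_b$, and on any bounded enthalpy range $\rho_b\ge c\,\ell^{-2}\ln h_b$.

## III. FRAMEWORK

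### A. Static spacetime

Take

$$
ds_*^2=-e^{2\nu}dt^2+\frac{dr^2}{B}+r^2d\Omega^2,\qquad B=1-\frac{2m}{r},
$$

and define

$$
\sigma=\frac{e^\nu}{\sqrt B},\qquad K=\sigma Br^2\nu',\qquad S=3\sigma Br^2u'.
$$

The structure equations [2] become

$$
\begin{aligned}
m'&=4\pi r^2e^{4u}\rho+\tfrac32r^2Bu'^2+\tfrac14r^2V, &&\text{(4a)}\\
\nu'&=\frac{m+4\pi r^3e^{4u}p-\tfrac14r^3V}{r^2B}+\tfrac32ru'^2, &&\text{(4b)}\\
S'&=\sigma r^2\left[4\pi e^{4u}(\rho-3p)+\tfrac14V_u\right], &&\text{(4c)}\\
h_ie^{\nu+u}&=E_i=\text{const}. &&\text{(4d)}
\end{aligned}
$$

They imply

$$
K'=\sigma r^2\left[4\pi e^{4u}(\rho+3p)-\tfrac12V\right],\qquad
\frac{\sigma'}{\sigma}=\frac{4\pi re^{4u}W}{B}+3ru'^2. \tag{5}
$$

The sources are locally Lipschitz, so the integrated equations define a contraction near $r=0$. Central data thus determine a unique regular solution. On bounded intervals it depends in a Lipschitz way on the data and on bounded perturbations of the sources.

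By a *star* we mean a regular, asymptotically flat solution in which every fluid has a finite radius.

### B. The massless limit

For $a=\infty$, the equations are invariant under shifts of $\nu$ and under

$$
u\to u-s,\qquad r\to e^{2s}r,\qquad m\to e^{2s}m. \tag{6}
$$

We may therefore integrate in *central units*, $\nu(0)=u(0)=0$. The physical solution follows by taking $s=u(\infty)$ and shifting $\nu(\infty)$ to zero.

Since $|\rho-3p|\le\rho+3p$, Eqs. (4) and (5) give, in central units,

$$
\sigma\ge1,\qquad 0\le m\le K,\qquad |S|\le K,\qquad |u'|\le\nu'/3. \tag{7}
$$

In particular $(\nu+u)'>0$ for $r>0$. Every enthalpy decreases outward, and every surface moves continuously with the data.

The variables $x=m/r$ and $z=ru'$ obey

$$
\begin{aligned}
rx'&=-x+\tfrac32Bz^2+4\pi r^2e^{4u}\rho,\\
rBz'&=-z+4\pi r^2e^{4u}\left[\tfrac13(\rho-3p)+z(\rho-p)\right].
\end{aligned} \tag{8}
$$

In vacuum $|z|\le C/r$, so $m$ and $\sigma$ increase to finite limits. Moreover $B=S/(3\sigma rz)$ stays away from zero, unless $z=0$ and the solution is Schwarzschild. Every vacuum exterior therefore tends to $(x,z)=(0,0)$.

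This point is a hyperbolic sink. The limits of $m$, $\nu$ and $u$ hence depend continuously on the data, and

$$
u(\infty)=u+Y(x,z),\qquad Y(x,0)=0,\qquad Y_z(0,0)=1, \tag{9}
$$

with $Y$ smooth.

**Lemma 1.** *For $a=\infty$, a solution remains regular as long as a bosonic fluid is present. In central units that fluid ends at a radius $r_b\le C\ell$. The constant depends only on $k$ and on an upper bound for $h_b(0)$.*

*Proof.* Where $h_b>1$, Eqs. (4d) and (7) give $3|u|\le\nu\le\frac32\ln h_b(0)$. By (4b), $Z=\int3ru'^2dr\le2\nu$ is bounded too. Equation (4a) then gives $(Be^Z)'\ge-Cr$.

Suppose that $\liminf B=0$ at a finite radius $r_0$. Then $B\le C(r_0-r)$, so $\nu'\ge m/(r^2B)$ is not integrable. This contradicts the bound on $\nu$, and regularity follows.

The function $y=\ln h_b$ satisfies

$$
(\sigma Br^2y')'=-\tfrac{4\pi}{3}\sigma r^2e^{4u}(4\rho+6p)\le-c\,r^2y/\ell^2,
$$

with $\sigma B\le e^\nu\le C$. Sturm comparison with $\sin(br)/r$, for a suitable $b\propto1/\ell$, forces a zero of $y$ before $2\pi/b$. ∎

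### C. Finite coupling

The next lemma carries the massless solutions over to $R$-squared gravity. It uses the classical shooting method [15].

**Lemma 2.** *Given a star with $a=\infty$, there are stars for all sufficiently large $a$ with the same matter and central enthalpies. They can be chosen so that, as $a\to\infty$, the fields converge uniformly, their derivatives converge locally, the ADM mass converges, and $S$ stays uniformly bounded.*

*Proof.* Start from the physical central value of $u$ and add $\tau\in[-\epsilon,\epsilon]$. For $a=\infty$, Eq. (6) shows that this gives a rescaled star with $u(\infty)=\tau$.

Choose $r_1$ large and then $a$ large. All these solutions reach $r_1$ in vacuum, with

$$
m+|S|\le C,\qquad \tfrac12\le\sigma\le2,\qquad |u(r_1)-\tau|\le\epsilon/2.
$$

Continue them with the vacuum equations.

Consider an interval starting at $r_1$ on which $uu'\le0$ and $B\ge\frac12$. Since $V_u$ has the sign of $u$, both $|u|$ and $|S|$ are nonincreasing there. Consequently

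$$
|u'|\le C/r^2,\qquad \int\sigma r^2|V_u|\,dr\le4|S(r_1)|. \tag{10}
$$

Using $V\le C|uV_u|$ in (4a), we obtain

$$
0\le m-m(r_1)\le C(\epsilon+1/r_1),\qquad |u-u(r_1)|\le C/r_1. \tag{11}
$$

For large $r_1$ the condition $B\ge\frac12$ cannot fail. The solution thus continues for as long as $uu'\le0$. If this inequality holds forever, then $u$ is monotone, and (10) forces $u\to0$.

Let $I_\pm$ be the set of $\tau$ for which $\pm u>0$ and $\pm u'>0$ at some $r\ge r_1$. These sets are open. They are disjoint because, by (4c), either condition persists once it holds.

Take $r_1$ so large that $C/r_1<\epsilon/2$. For $\tau=\pm\epsilon$, Eq. (11) keeps $u$ away from zero, so $\pm\epsilon\in I_\pm$. By connectedness, some $\tau$ lies in neither set.

That solution is global and has $|u|\le C/r$. Its $m$ and $\sigma$ have finite limits, so it is a star. Letting $\epsilon\to0$ and $r_1\to\infty$ sufficiently slowly as $a\to\infty$, Eqs. (10) and (11) give the stated convergence. ∎

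## IV. GLOBAL PROPERTIES

Let $r_e$ be the fermionic surface. The baryonic mass and circumferential radius of the core are

$$
M_0=\int_0^{r_e}\frac{4\pi r^2e^{3u}n_f}{\sqrt B}\,dr,\qquad R_e=re^u\big|_{r_e}. \tag{12}
$$

We define its *local gravitational mass* as $R_e^2$ times the proper acceleration of an observer at rest on its surface:

$$
M_e=r^2e^u\sqrt B\,(\nu+u)'\big|_{r_e}. \tag{13}
$$

All three are Jordan-frame observables. Under (6),

$$
(M_0,R_e,M_e)\to(e^{3s}M_0,\;e^sR_e,\;e^sM_e). \tag{14}
$$

The ADM mass is $M=m(\infty)$. The Komar mass of a component is

$$
M_i=\int4\pi\sigma r^2e^{4u}(\rho_i+3p_i)\,dr,
$$

evaluated with $\nu(\infty)=u(\infty)=0$. For $a=\infty$ these add up to $M$. As in [7], the bosonic fraction is $M_b/M$.

We call a star *radially stable* if the second variation of $M$ is positive for every nonzero spherical perturbation that conserves each rest mass. This is the usual energy criterion [16], and it excludes growing radial modes. The perturbations include those of $u$. Appendix A gives the explicit quadratic form.

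In GR the dense core is bounded regardless of the other fluids. The total density decreases outward, so Buchdahl's inequality $2m/r\le8/9$ holds at every radius [17]. The ball where $\rho_f\ge\rho_0$ therefore has radius at most $(3\pi\rho_0)^{-1/2}$. Since $n_f\le\rho_f$ and $B^{-1/2}\le3$, its baryonic mass obeys

$$
M_0(\rho_f\ge\rho_0)\le\tfrac43(3\pi\rho_0)^{-1/2}\qquad\text{in GR}. \tag{15}
$$

## V. RESULTS

Fix a star with $a=\infty$ that contains nuclear matter, and call it the *seed*. Its physical quantities carry a superscript $\circ$. In central units, we write $\nu_\circ$ and $u_\circ$ for its values of $\nu(\infty)$ and $u(\infty)$.

The seed may be the heaviest pure NS of the massless theory. In that case all gains below come on top of the saturated $R$-squared value.

### A. Magnification by a bosonic halo

**Theorem 1.** *Let $1<k\le2$ and $H>1$. There is a number $\Gamma$, independent of the seed and of the nuclear EOS, with*

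$$
\Gamma\ge H^\kappa,\qquad
\kappa=\begin{cases}\dfrac{2}{9H^2-1},&k=2,\\[2mm] \dfrac{2-k}{5k-1},&k<2,\end{cases} \tag{16}
$$

*and with the following property. Given $\epsilon>0$, for all sufficiently large $\ell$ and then all sufficiently large $a$, there is a fermion-boson star with the central nuclear density of the seed and*

$$
\left|\frac{M_0}{M_0^\circ}-\Gamma^3\right|+\left|\frac{R_e}{R_e^\circ}-\Gamma\right|+\left|\frac{M_e}{M_e^\circ}-\Gamma\right|<\epsilon. \tag{17}
$$

*Proof.* By Lemma 2 it suffices to work at $a=\infty$. We use central units.

*Step 1: the halo.* By Lemma 1, the purely bosonic solution with $\ell=1$ and $h_b(0)=H$ is a star. Call it the halo, and set $\Gamma=e^{u(\infty)}$. From (3),

$$
\frac{\rho_b-3p_b}{4\rho_b+6p_b}=\frac{2-\gamma}{5\gamma-1},\qquad \gamma=\frac{XU'}{U}. \tag{18}
$$

The identity $kU-XU'=(k-1)(U'-1)$ shows that $\gamma\le k$. For $k=2$ we have, more precisely, $\gamma=2h_b^2/(h_b^2+1)$. In both cases the ratio (18) is at least $\kappa$ for $h_b\le H$.

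By (4c) and (5), this ratio equals $S'/(3K+S)'$. Hence $S\ge\kappa(3K+S)$ everywhere, that is,

$$
u'\ge\kappa(\nu+u)'.
$$

Since $\nu+u$ reaches $\ln H$ at the surface and keeps increasing, (16) follows.

*Step 2: the inner region.* Keep the central enthalpies of the seed. Add a bosonic fluid of scale $\ell$ with

$$
h_b(0)=He^{\nu_\circ+u_\circ}. \tag{19}
$$

Its density is $O(\ell^{-2})$. As $\ell\to\infty$, the solution therefore converges to the seed on bounded intervals. In particular, $M_0$, $R_e$ and $M_e$ converge in central units.

*Step 3: the intermediate region.* Choose $r_1$ far outside the seed, and a small $\delta>0$. Follow the solution on $[r_1,\delta\ell]$ for as long as $B\ge\frac12$ and $h_b\ge\sqrt H$.

There $\nu$, $u$ and $\sigma$ are bounded, so (5) gives $K\le C(1+r^3/\ell^2)$. By (7),

$$
\frac mr+r\nu'+r|u'|\le C\left(\frac1r+\frac{r^2}{\ell^2}\right), \tag{20}
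$$

with $C$ independent of $r_1$, $\delta$ and large $\ell$. For large $r_1$ and small $\delta$, this estimate prevents either condition from failing. It therefore holds up to $r=\delta\ell$.

Integrating it gives

$$
|\nu-\nu_\circ|+|u-u_\circ|\le C\left(\frac1{r_1}+\frac{r^2}{\ell^2}\right)+o(1)\qquad(\ell\to\infty), \tag{21}
$$

where $r_1$ may be arbitrarily large.

*Step 4: the outer region.* Put $\hat r=e^{2u_\circ}r/\ell$. By (20) and the field equations, the functions $\nu-\nu_\circ$, $u-u_\circ$, $x$ and $z$ are precompact on compact intervals of small positive $\hat r$.

Any limit solves the purely bosonic equations with $\ell=1$. By (20) and (21), all four limit functions are $O(\hat r^2)$. The limit thus has a regular center, and by (19) its central enthalpy is $H$. It is therefore the halo.

Continuous dependence extends the convergence past the surface of the halo. The composite is a star, and (9) gives

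$$
u(\infty)\to u_\circ+\ln\Gamma.
$$

Returning to physical units with (14) proves (17). ∎

For the quartic potential of [7], the choice $H=\sqrt2$ gives

$$
\Gamma^3\ge2^{3/17}>1.13. \tag{22}
$$

For any $k<2$, the exponent $\kappa$ is positive and independent of $H$. A single bosonic field then makes **the baryonic mass, radius and local gravitational mass of the core arbitrarily large**.

The proof magnifies the whole density profile. The baryonic mass above any fixed density is thus also multiplied by $\Gamma^3$, and it exceeds the GR bound (15) by any desired factor.

Large $a$ is necessary for this mechanism. At a negative minimum of $u$, Eq. (4c) gives $e^{-2u}\le1+16\pi a(\rho-3p)$. Conversely, Appendix B establishes an explicit rate.

**Theorem 2.** *Let $k=3/2$, and let the seed be a pure NS. There is a constant $c>0$ such that, for every sufficiently large $a$ and a suitable $\ell\propto\sqrt a$, there is a star with the central nuclear density of the seed and*

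$$
M_0\ge c\,a^{1/26},\qquad R_e\ge c\,a^{1/78},\qquad M_e\ge c\,a^{1/78}. \tag{23}
$$

### B. Prescribed bosonic fraction

The halos above dominate the total mass. A gain remains when they carry only a small part of it.

**Theorem 3.** *Let the seed be a pure NS, and fix $1<k\le2$, $F\in(0,1)$ and $\epsilon>0$. For all sufficiently large $\ell$ and then all sufficiently large $a$, there is a star with*

$$
\left|\frac{M_b}{M}-F\right|<\epsilon,\qquad
\left|M-\frac{M^\circ}{1-F}\right|<\epsilon,\qquad M_0>M_0^\circ. \tag{24}
$$

*Proof.* Again take $a=\infty$ and central units. Split $K=K_f+K_b$ according to the sources in (5).

Let $h_b(0)$ range over $[1,2e^{\nu_\circ+u_\circ}]$. For large $\ell$, Step 2 and Lemma 1 show that all these solutions are stars, with $r_b\le C\ell$.

The fraction $K_b(\infty)/K(\infty)$ is continuous in $h_b(0)$ and vanishes at the left endpoint. At the right endpoint it tends to 1, because Step 4 gives $K_b(\infty)\ge c\ell$. We can therefore choose $h_b(0)$ so that it equals $F$.

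Then $K\le K_f(\infty)/(1-F)\le C$. By (7), the quantities $x$, $|z|$ and $r\nu'$ are at most $C/r$ at large radii, uniformly in $\ell$. Together with convergence on bounded intervals, this gives $\nu(\infty)\to\nu_\circ$ and $u(\infty)\to u_\circ$. Hence $M\to M^\circ/(1-F)$.

To find the sign of the change in $M_0$, consider $\bar u=u+Y(x,z)$. It is constant in vacuum, so only the matter terms of (8) contribute to its derivative:

$$
\bar u'=4\pi re^{4u}\left[Y_x\,\rho+Y_z\,\frac{\rho-3p+3z(\rho-p)}{3B}\right].
$$

Beyond a large fixed radius $r_1$ only bosons are present, and $(x,z)$ is small. Equation (18) gives $\rho_b-3p_b\ge c\rho_b$. By (9), the bracket is therefore at least $c\rho_b$, and

$$
u(\infty)-\bar u(r_1)\ge c\int_{r_1}^{r_b}r\rho_b\,dr
\ge\frac{c}{r_b}\left[K_b(\infty)-K_b(r_1)\right]\ge\frac c\ell .
$$

On $[0,r_1]$ the solution differs from the seed by $O(\ell^{-2})$. The same is then true of $\bar u(r_1)$, and of $M_0$ in central units. Equation (14) yields $M_0\ge M_0^\circ(1+c/\ell)$ for large $\ell$. Lemma 2 completes the proof. ∎

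### C. Stable configurations

**Theorem 4.** *Suppose that the seed is radially stable, and let $L>1$. One can add finitely many quartic bosonic fields so that, for all sufficiently large $a$, there is a radially stable star with*

$$
M_0>L^3M_0^\circ,\qquad R_e>LR_e^\circ,\qquad M_e>LM_e^\circ .
$$

*Proof.* Appendix A establishes three facts.

(i) If the seed and the halo are stable, their composite at $a=\infty$ is stable for large $\ell$.

(ii) If a star with $a=\infty$ is stable, the stars of Lemma 2 are stable for large $a$.

(iii) The halo is stable when $H$ is close to 1.

Fix a quartic halo as in (iii). It has $\Gamma>1$ by (16), so $\Gamma^n>L$ for some $n$.

The proof of Theorem 1 allows a seed with any number of fluids. Apply it $n$ times at $a=\infty$, each time using the previous composite as the seed and a new field with much larger $\ell$. The magnifications multiply, with errors as small as we please, and (i) preserves stability at each stage. Lemma 2 and (ii) finish the construction. ∎

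### D. Comparison with numerical models

Theorem 3 gives, for every admissible EOS, the total mass attained with a dilute halo. As a consistency check, take for $M^\circ$ the largest static fermionic mass reported in [7] at $a=10^4$, which is $2.37\,M_\odot$. With $F=0.1$, Eq. (24) gives $2.63\,M_\odot$, close to the computed maximum of $2.62\,M_\odot$.

The magnification does not show up in the fermionic Komar mass used in [7]. That quantity equals $K_f(\infty)e^{2u(\infty)-\nu(\infty)}$ in central units. The halo has $\nu(\infty)\ge3u(\infty)$ by (7). In the limit of Theorem 1, $M_f$ is therefore multiplied by a factor no larger than $1/\Gamma$. The core contains more baryons and has a larger local mass, but its contribution at infinity is redshifted by the halo.

## VI. CONCLUSIONS

Bosonic matter and the $R^2$ term together produce an effect that neither shows alone. In GR the dense core obeys (15) whatever its halo, and the computed masses of pure NSs in $R$-squared gravity saturate. For mixed stars we have proved that the core can be arbitrarily massive, at fixed central density and for any admissible nuclear EOS. One field with $k<2$ suffices, and several quartic fields achieve this with radial stability.

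The large gains concern the baryonic and local gravitational masses of the core, and they occur in halo-dominated stars. At a 10% bosonic fraction we prove a strictly positive baryonic gain, which may be small. We have not determined how much of the gain (22) is realized at $a=10^4$, and we have treated $a$ as a free parameter without imposing weak-field constraints.

Stability is proved only for spherical perturbations within the fluid description. We do not claim it for the halo in (22) or for the deep halos of Theorem 2. The scaling symmetry of the massless theory does not require spherical symmetry, so we expect the same magnification for rotating cores. Proving this, and extending the construction to the full Klein–Gordon equation, remain open.

## APPENDIX A: RADIAL STABILITY

### 1. The second variation

Use as variables $u$ and the rest masses per unit radius, $D_i=4\pi r^2e^{3u}n_i/\sqrt B$. For any momentarily static configuration, the constraint (4a) has the form $m'=\mathcal E(r,m,u,u',D_i)$. At an equilibrium,

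$$
\mathcal E_m=-\sigma'/\sigma,\qquad \sigma\mathcal E_u=S',\qquad
\sigma\mathcal E_{u'}=S,\qquad \sigma\mathcal E_{D_i}=E_i. \tag{A1}
$$

Set

$$
v=\delta u,\qquad \beta=\frac{\delta m}{rB},\qquad \chi_i=\frac{W_i}{q_i}\frac{\delta n_i}{n_i}.
$$

Then $\delta D_i/D_i=\delta n_i/n_i+\beta+3v$. By (A1), the linearized constraint integrates to

$$
\sigma rB\beta=Sv+\sum_i\zeta_i,\qquad
\zeta_i=\int_0^r4\pi\sigma r^2e^{4u}\left[q_i\chi_i+W_i(\beta+3v)\right]dr. \tag{A2}
$$

Conservation of the rest masses means $\zeta_i(\infty)=0$.

Equation (A1) also shows that the second variation of $M$ is $\mathcal Q=\int\sigma\,d^2\mathcal E\,dr$, where $d^2\mathcal E$ is the Hessian in $(m,u,u',D_i)$. To evaluate it, use

$$
d^2\ln n_i=-(\delta D_i/D_i)^2-2\beta^2,\qquad
\frac{d^2\rho_i}{d(\ln n_i)^2}=W_i+\frac{W_i^2}{q_i^2}.
$$

The result is

$$
\mathcal Q=\mathcal P+\mathcal N+\tfrac14\int\sigma r^2V_{uu}v^2\,dr, \tag{A3}
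$$

where

$$
\begin{aligned}
\mathcal P&=\int\sigma r^2\Big[3Bv'^2+4\pi e^{4u}\sum_i\chi_i^2\Big]dr,\\
\mathcal N&=\int4\pi\sigma r^2e^{4u}\Big[2(v-\beta)\sum_iq_i\chi_i+W(7v^2-6\beta v-3\beta^2)-16pv^2\Big]dr-4\int S\beta v'\,dr .
\end{aligned}
$$

A perturbation $(v,\chi_i)$ is admissible if $\mathcal P<\infty$, $v(\infty)=0$ and all $\zeta_i(\infty)=0$. We allow $\chi_i$ to be nonzero outside its fluid, where it only adds a positive term. Positivity of $\mathcal Q$ is unaffected by (6).

### 2. Proof of (i)

Work in central units. Suppose that along a sequence $\ell\to\infty$ there are admissible perturbations with $\mathcal P=1$ and $\mathcal Q\le0$.

The proof of Theorem 1 bounds $\sigma$, $B$ and $e^u$ above and away from zero. Put $L_i=1$ for the fluids of the seed and $L_i=\ell$ for the new one. Each fluid is supported in $r\le CL_i$, and

$$
q_i\le\frac C{L_i},\qquad W_i\le\frac C{L_i^2},\qquad \frac{|S|}{r}\le C\omega,
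$$

where $\omega=\min(r,1/r)+\min(r/\ell,\ell/r)$.

The Cauchy–Schwarz inequality gives $|v|\le Cr^{-1/2}$. Equation (A2) then gives

$$
\sqrt r\,|\beta(r)|\le C+C\int_0^rsW(s)\,\sqrt s\,|\beta(s)|\,ds .
$$

Since $\int sW\,ds\le C$, Gronwall's inequality yields

$$
|\beta|\le Cr^{-1/2},\qquad |\zeta_i|\le Cr^{3/2}/L_i. \tag{A4}
$$

Each $\zeta_i$ vanishes outside its fluid.

It follows that a set $J$ of radii contributes at most $C(\int_J\omega^2dr/r)^{1/2}$ to $|\mathcal N|$. Outside the two windows $[1/\Lambda,\Lambda]$ and $[\ell/\Lambda,\Lambda\ell]$, this contribution is $O(1/\Lambda)$, uniformly in $\ell$.

In the second window use the coordinate $r/\ell$ and the variables

$$
\ell^{1/2}v,\qquad \ell^{1/2}\beta,\qquad \ell^{3/2}\chi_i,\qquad \ell^{-1/2}\zeta_i.
$$

This rescaling preserves the form of (A2) and (A3).

Pass to a subsequence. At both scales, $v$, $\beta$ and $\zeta_i$ converge locally uniformly, while $v'$ and $\chi_i$ converge weakly. The coefficients converge boundedly almost everywhere on each window.

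By (A4), the new fluid's $\zeta$ tends to zero at the inner scale. The $\zeta_i$ of the seed vanish at the outer scale. The two limits are thus admissible perturbations of the seed and of the halo, respectively.

No term of $\mathcal N$ contains more than one weakly convergent factor. Letting $\Lambda\to\infty$ and using weak lower semicontinuity, we find

$$
\mathcal N\to\mathcal N_{\rm seed}+\mathcal N_{\rm halo},\qquad
\mathcal P_{\rm seed}+\mathcal P_{\rm halo}\le1 .
$$

Hence $\mathcal Q_{\rm seed}+\mathcal Q_{\rm halo}\le0$, and stability forces both limits to vanish. But then $\mathcal N\to0$ and $\mathcal Q\to1$, a contradiction. This separation of scales is an instance of the concentration-compactness method [18].

### 3. Proof of (ii)

The function $V_{uu}=2e^{2u}(2e^{2u}-1)/a$ is positive outside a fixed radius and is $O(1/a)$ inside it. The last term of (A3) is therefore at least $-C\mathcal P/a$. Lemma 2 supplies the convergence and the bounds on the remaining coefficients. The preceding argument now applies with a single window.

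### 4. Proof of (iii)

Set $\ell=1$ and let $H\to1$. Then $\nu$, $u$, $m/r$, $S$ and $W$ tend to zero. The equation for $y$ in Lemma 1 gives

$$
\frac{y}{\ln H}\to\frac{\sin br}{br},\qquad b^2=\frac{32\pi}{3},
$$

inside the star. The radius tends to $\pi/b$, and $q_b^2\to2$ within it.

By the single-window argument, it suffices to prove positivity of the limiting form

$$
\mathcal Q_0=\int\left[3r^2v'^2+4\pi r^2\chi^2+2\zeta'\left(v-\frac\zeta r\right)\right]dr,
\qquad \zeta'=4\pi r^2q_b\chi,
$$

where $\zeta(0)=\zeta(\pi/b)=0$. Integrate by parts, complete the square in $v'$, and set $\psi=\zeta/r$. This gives

$$
\mathcal Q_0\ge\frac1{8\pi}\int_0^{\pi/b}\frac{\zeta'^2-b^2\zeta^2}{r^2}\,dr
=\frac1{8\pi}\int_0^{\pi/b}\left(\psi'^2-b^2\psi^2+\frac{2\psi^2}{r^2}\right)dr .
$$

The boundary term at the origin vanishes because $\zeta=o(r^{3/2})$.

By Poincaré's inequality, the first two terms have a nonnegative integral. Thus $\mathcal Q_0>0$ if $\zeta\not\equiv0$. If $\zeta\equiv0$, then $\mathcal Q_0=\mathcal P$, which is positive for any nonzero perturbation. ∎

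## APPENDIX B: PROOF OF THEOREM 2

For $k=3/2$, writing $h=h_b$, Eq. (3) becomes

$$
\rho_b=\frac{5h^6-3h^2-2}{12\ell^2},\qquad p_b=\frac{h^6-3h^2+2}{12\ell^2}.
$$

For $h\ge2$ we have $\frac16<p_b/\rho_b<\frac15$, and the ratio (18) equals $\frac1{13}+O(h^{-4})$.

Choose

$$
h(0)=H,\qquad \ell^2=H^6/\eta,\qquad a=\ell^2/\epsilon .
$$

Let the physical central value of $u$ be $-s$, where $s=\frac1{13}\ln H+\tau$ and $|\tau|\le T$. We fix $\eta$ small, then $T$ large, then $\epsilon$ small, all independently of $H$. After rescaling to central units, Eqs. (4) hold with

$$
V=(e^{2s}-e^{2u})^2/4a .
$$

### 1. The region $h\ge2$

We follow the solution for as long as

$$
\left|u-\tfrac1{13}\ln(H/h)\right|\le C_0, \tag{B1}
$$

with $C_0$ to be determined. Under this condition,

$$
V+|V_u|\le C(C_0,T)\,\epsilon\,h^{-4}e^{4u}\rho_b. \tag{B2}
$$

Choose $\epsilon$ so that the prefactor is small. The inequalities (7) for $\sigma$, $S$ and $u'$ then remain valid, and $m\ge0$. The remaining constants in this subsection do not depend on $C_0$, $T$ or $H$.

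Fix $r_1$ outside the seed. On $[0,r_1]$ the added sources are $O(\eta)$, so the solution is close to the seed, uniformly for large $H$.

For $r\ge r_1$ define

$$
j=r\sqrt B\,\nu',\qquad \Theta=4\pi r^2e^{4u}\rho_b,\qquad
\rho_t=e^{4u}\rho_b+\frac V{16\pi},\qquad p_t=e^{4u}p_b-\frac V{16\pi}.
$$

By (B2), $0<\rho_t\le7p_t$. With a dot denoting $r\sqrt B\,d/dr$, Eqs. (4b) and (5) read

$$
\begin{aligned}
2j\sqrt B&=1-B+8\pi r^2p_t+3Bz^2,\\
\dot j&=4\pi r^2(\rho_t+3p_t)-j^2-j\sqrt B .
\end{aligned}
$$

The first equation gives $4\pi r^2p_t\le j$, and the second then gives $\dot j\le10j-j^2$. Hence $j\le C$. Returning to the first equation, we obtain $B\ge c$ and $\Theta+|z|\le C$.

We also have

$$
\dot j\le C\Theta-cj,\qquad \dot\Theta/\Theta\ge2\sqrt B-Cj .
$$

For a large constant $C_1$, the function $\ln\Theta-C_1j$ therefore increases whenever $\Theta$ is below a fixed positive value. Since $j$ is bounded, $\Theta\ge c$.

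Finally, (B2) and the expansion of (18) give

$$
\left|S'-\tfrac1{13}(3K+S)'\right|\le Ch^{-4}(3K+S)' .
$$

Integrate from $r_1$, using that $h$ decreases, and divide by $3\sigma Br^2$:

$$
\left|u'+\tfrac1{13}(\ln h)'\right|\le-Ch^{-4}(\ln h)'+C/r^2 .
$$

The integral of the right-hand side is bounded independently of $C_0$, $T$ and $H$. For a sufficiently large $C_0$, condition (B1) therefore never fails. Because $\Theta\le C$, the solution reaches $h=2$ at a finite radius.

### 2. The outer region

At $h=2$, the data $(x,z,\Theta)$ lie in a compact set independent of $H$ and $T$. On this set $\Theta>0$, $0\le x<\frac12$ and $|S|\le K$. The physical value of $u$ there is $-\tau+O(1)$.

Continue such data with $V=0$. The proof of Lemma 1 and the vacuum analysis of Sec. III B show that the fluid ends and that $u$ changes by a finite amount. By continuity and compactness, this amount is uniformly bounded. We can thus fix $T$ so that $u(\infty)>1$ for $\tau=-T$ and $u(\infty)<-1$ for $\tau=T$.

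With $T$ fixed, the physical radius at $h=2$ is comparable to $\ell$. In units of $\ell$, the coupling is $a/\ell^2=1/\epsilon$. For small $\epsilon$, the true solutions therefore stay close to these continuations out to any fixed large multiple of $\ell$, uniformly in $H$ and $\tau$.

The shooting argument of Lemma 2 now applies, with constants depending on $T$. It needs only bounded $m$, $S$ and $u$ at that radius, and values of $u$ of opposite signs, bounded away from zero, at the two endpoints. It gives a star for some $|\tau|\le T$.

The core of this star is close to the seed in central units. By (14),

$$
M_0\ge cH^{3/13},\qquad R_e\ge cH^{1/13},\qquad M_e\ge cH^{1/13}.
$$

Since $a=H^6/(\eta\epsilon)$ and $H$ may take any large value, (23) follows. ∎
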